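\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{innerrestate}{Restatement of Theorem}
\newenvironment{restate}[1]
  {\renewcommand\theinnerrestate{#1}\innerrestate}{\endinnerrestate}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\eps}{\varepsilon}

\title{Counting Crumbs: Short Proofs for Repeated Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob share a fresh copy of the same cake in every round: she cuts, he chooses, and neither knows the other's valuation. Br\^anzei, Hajiaghayi, Phillips, Shin, and Wang proved that Alice can secure an average payoff of nearly $1/2$ while holding Bob to nearly $1/2$, whatever he does. Their proof runs Blackwell approachability over a countable family of hypothetical Bobs.

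We prove this theorem in a few lines. Alice records, for each point of the cake, how many more times it has gone to Bob than to her. She then cuts so that the mean square of this record grows by exactly one per round. The argument also improves the error in Bob's payoff from $O(1/\log T)$ to $O(1/\sqrt T)$ and bounds both payoffs from both sides.

The same calculation lets Bob enforce equitable payoffs. We also give short proofs of the two remaining theorems of their paper, on exploiting a nearly myopic Bob and on fictitious play.
\end{abstract}

\section{Introduction}

Cut-and-choose is the standard way for two people to divide a resource that they value differently. When the same division recurs, as with a daily schedule for a shared machine, each choice reveals something about the chooser, and the cutter can use this against him. It is then natural to ask whether either player can impose a fair outcome in the long run.

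Br\^anzei, Hajiaghayi, Phillips, Shin, and Wang \cite{BHPSW} answered this question in a model that goes back to Aumann and Maschler \cite{AM}. Their central result is that the cutter, Alice, can enforce the equitable profile $(1/2,1/2)$, in the sense that she gets at least about half and the chooser, Bob, gets at most about half. The obstacle is that Bob may have any of uncountably many valuations. They approximate these by piecewise linear valuations and run Blackwell's argument \cite{Bla} in a space with one coordinate for each. This takes seven lemmas and three claims, and the size of the approximating family leads to an error of order $1/\log T$.

Our observation is that Alice need not consider Bob's possible valuations at all. If a typical point of the cake goes to each player about equally often, then the division is nearly even under every valuation at once. So she can use one coordinate for each \emph{point of the cake}. The proof then consists of the intermediate value theorem, the expansion of a square, and the Cauchy--Schwarz inequality.

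\subsection{Model}

\paragraph{Cake cutting model for two players.}
The cake is $[0,1]$. Player $i\in\{A,B\}$ has a private density $v_i$ with $\int_0^1 v_i=1$, and values $[0,x]$ at $F_i(x)=\int_0^x v_i$. Unless stated otherwise, $\delta\le v_i\le\Delta$ for constants $\delta,\Delta>0$; note that $\delta\le1\le\Delta$. The midpoint $m_i$ is defined by $F_i(m_i)=1/2$. Alice's \emph{Stackelberg value} is $u_A^*=\max\{F_A(m_B),1-F_A(m_B)\}$.

\paragraph{Repeated cake cutting.}
In round $t=1,\dots,T$, Alice picks a cut $a_t\in[0,1]$. Bob takes either $L=[0,a_t]$ or $R=(a_t,1]$, and Alice gets the other piece. Bob sees $a_t$ before he chooses in the \emph{sequential} setting, and only afterwards in the \emph{simultaneous} setting. A strategy may depend on the observed actions, the player's own density, and $T$.

We write $u_i^t$ for the payoff of player $i$ in round $t$, and $u_i(1,t)=u_i^1+\dots+u_i^t$. Alice's Stackelberg regret and Bob's regret are
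\[
\Reg_A=\sum_{t=1}^T\bigl(u_A^*-u_A^t\bigr),\qquad
\Reg_B=\sum_{t=1}^T\bigl(\max\{F_B(a_t),1-F_B(a_t)\}-u_B^t\bigr).
\]
As in \cite{BHPSW}, a regret guarantee must hold on every trajectory that can arise.

\subsection{Our Results}

The theorems are numbered as in \cite{BHPSW}, and each implies its counterpart there. The main one is Theorem~\ref{thm:alice}. The proofs use no result of \cite{BHPSW}.

\subsubsection*{Alice exploiting Bob}

Let $\mathcal B^\alpha$ be the class of Bobs, each given by a density and a strategy, whose regret is $O(T^\alpha)$ against every strategy of Alice.

\begin{theorem}[Exploiting a nearly myopic Bob]\label{thm:exploit}
Consider the sequential setting and let $\alpha\in[0,1)$.
\begin{itemize}
\item Knowing $\alpha$, Alice can ensure $\Reg_A=O(T^{(1+\alpha)/2}\log T)$ against each Bob in $\mathcal B^\alpha$. Some Bob in $\mathcal B^\alpha$ forces $\Reg_A=\Omega(T^{(1+\alpha)/2})$, however she plays.
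\item Without knowing $\alpha$, she can ensure $\Reg_A=O(T/\log T)$ against each Bob in $\mathcal B^\alpha$. If $\beta\in[0,1)$, then any strategy with $\Reg_A=O(T^\beta)$ against each Bob in $\mathcal B^\alpha$ has $\Reg_A=\Omega(T)$ against some Bob in $\mathcal B^\beta$.
\end{itemize}
\end{theorem}

\subsubsection*{Equitable payoffs}

\begin{theorem}[Alice enforcing equitable payoffs; informal]\label{thm:alice}
In either setting, a pure strategy of Alice keeps both average payoffs within $O(1/\sqrt t)$ of $1/2$, at all times $t$ and on all trajectories.
\end{theorem}

The original theorem bounds Alice's average from below, with error $O(1/\sqrt t)$, and Bob's from above, with error $O(1/\log t)$. The rate in our two-sided version is optimal (Remark~\ref{rem:tight}).

\begin{theorem}[Bob enforcing equitable payoffs; informal]\label{thm:bob}
In the sequential setting, a pure strategy of Bob has the same effect. In the simultaneous setting, he can make both expected average payoffs equal to $1/2$.
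\end{theorem}

\subsubsection*{Fictitious play}

\begin{theorem}[Fictitious play; informal]\label{thm:fp}
If both players follow fictitious play, then both average payoffs are within $O(1/\sqrt T)$ of $1/2$.
\end{theorem}

\subsubsection*{Roadmap to the paper}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} sets up notation. Sections~\ref{sec:prelim} and~\ref{sec:equitable} together contain the complete proofs of Theorems~\ref{thm:alice} and~\ref{thm:bob}. Theorem~\ref{thm:exploit} is outlined in Section~\ref{sec:exploit} and proved in Appendix~\ref{app:exploit}. Theorem~\ref{thm:fp} is outlined in Section~\ref{sec:fp} and proved in Appendix~\ref{app:fp}.

\section{Related work}\label{sec:related}

\paragraph{Repeated cake cutting.}
Aumann and Maschler \cite{AM} analyzed an example with two types of chooser and two permitted cuts. Delgosha and Gohari \cite{DG} studied how a cutter can profit from information about the chooser, and Tamuz, Vardi, and Ziani \cite{TVZ} designed protocols that prevent this. Br\^anzei and Phillips \cite{BP} extended the study of Stackelberg regret in \cite{BHPSW} to several cuts per round. We know of no earlier proof of the cutter's equitability theorem besides the one in \cite{BHPSW}.

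\paragraph{Approachability and defensive forecasting.}
Controlling a sum of vectors by making the cross term in its squared norm nonpositive is Blackwell's idea \cite{Bla}. Lehrer \cite{Leh} developed approachability in infinite dimensions. Finding the required action by the intermediate value theorem is the basic step of the defensive forecasting of Vovk, Takemura, and Shafer \cite{VTS}; see Perdomo and Recht \cite{PR} for an exposition. Both devices already appear in \cite{BHPSW}, and we claim neither. What we change is the vector to which they are applied, and the target, which becomes the origin. Bob's rule in Theorem~\ref{thm:bob} is the folklore greedy choice of signs from vector balancing.

\paragraph{Exploiting no-regret agents.}
The plan of locating Bob's midpoint by majority votes and then committing to a cut is from \cite{BHPSW}. We replace their overlapping six-part subdivision by ordinary bisection. Our lower bounds are their two constructions, merged into one.

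\paragraph{Fictitious play.}
The dynamic is due to Brown \cite{Bro}. We use the same two state variables as \cite{BHPSW}, who showed that these move along a spiral, but we compute half a turn at a time. Obtaining a $1/\sqrt T$ rate from phases of growing length is also the approach of Abernethy, Lai, and Wibisono \cite{ALW} for diagonal zero-sum games.

\section{Preliminaries}\label{sec:prelim}

Let $s_t=1$ if Bob takes $L$ in round $t$, and $s_t=-1$ if he takes $R$. Let $h_a$ be the function equal to $1$ on $[0,a]$ and to $-1$ on $(a,1]$. Then $s_th_{a_t}$ is $1$ on Bob's piece and $-1$ on Alice's. Define the \emph{tally}
\[
g_0=0,\qquad g_t=g_{t-1}+s_th_{a_t}.
\]
Thus $g_t(x)$ is the number of times the point $x$ has gone to Bob, minus the number of times it has gone to Alice. Both players can compute it. All integrals below are over $[0,1]$.

We have $\int g_tv_B=2u_B(1,t)-t$ and $\int g_tv_A=t-2u_A(1,t)$. Since $\int v_i=1$, the Cauchy--Schwarz inequality gives, for either player,
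\begin{equation}\label{eq:cs}
\bigl(2u_i(1,t)-t\bigr)^2\le\int g_t^2\,v_i .
\end{equation}
Since $(s_th_{a_t})^2=1$, for any probability density $w$ we also have
\begin{equation}\label{eq:square}
\int g_t^2\,w=\int g_{t-1}^2\,w+2s_t\int g_{t-1}h_{a_t}w+1 .
\end{equation}

\section{Alice exploiting Bob}\label{sec:exploit}

Both upper bounds of Theorem~\ref{thm:exploit} come from the following statement.

\begin{proposition}\label{prop:search}
For every integer $n\ge1$ and every $\eps>0$, Alice has a pure strategy, independent of $\delta$ and $\Delta$, such that on every trajectory with $\Reg_B<\delta\eps n/2$,
\[
\Reg_A\le n\bigl(\lceil\log_2T\rceil+1\bigr)+\Delta(2\eps T+1).
\]
\end{proposition}

Alice bisects, repeating each cut $n$ times and following the majority. Bob can afford a false majority only within $\eps/2$ of $m_B$. Such errors may push $m_B$ out of the search interval, but never by more than $\eps/2$, so they need no correction. It suffices to add a margin once, at the end. For the lower bounds, Bob feigns a different midpoint for a limited number of rounds. Appendix~\ref{app:exploit} has the proofs.

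\section{Equitable payoffs}\label{sec:equitable}

Either player can control the middle term of \eqref{eq:square}. Alice can make the integral vanish, and Bob can choose the sign in front of it.

\subsection{Alice enforcing equitable payoffs}

\begin{restate}{\ref{thm:alice}}[formal]
Alice has a pure strategy, depending only on $v_A$ and the past actions, such that in both settings, on every trajectory and for every $t\ge1$,
\[
\left|\frac{u_A(1,t)}t-\frac12\right|\le\frac1{\sqrt{2t}}
\qquad\text{and}\qquad
\left|\frac{u_B(1,t)}t-\frac12\right|\le\sqrt{\frac{\Delta}{2t}}\,.
\]
If $v_B$ is an arbitrary density, possibly unbounded, then $u_B(1,t)/t\to1/2$ under the same strategy.
\end{restate}

\begin{proof}
Let $w=(1+v_A)/2$. In round $t$, Alice cuts at the leftmost zero of
\[
\varphi(a)=\int g_{t-1}h_a\,w .
\]
This zero exists because $\varphi$ is continuous and $\varphi(0)=-\varphi(1)$. Whichever piece Bob takes, the middle term of \eqref{eq:square} vanishes. Hence $\int g_t^2w=t$, that is,
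\begin{equation}\label{eq:energy}
\int g_t^2+\int g_t^2\,v_A=2t .
\end{equation}
So $\int g_t^2v_A\le2t$ and $\int g_t^2v_B\le\Delta\int g_t^2\le2\Delta t$. The two bounds now follow from \eqref{eq:cs}.

For arbitrary $v_B$ and any $M>0$, write $v_B\le M+(v_B-M)^+$. From \eqref{eq:cs}, \eqref{eq:energy}, and $|g_t|\le t$ we get
\[
\left(\frac{2u_B(1,t)}t-1\right)^2\le\frac{2M}t+\int(v_B-M)^+ .
\]
With $M=\sqrt t$, both terms tend to zero, the second by dominated convergence.
\end{proof}

The bounds stated in \cite{BHPSW} are, for $t\ge3$,
\[
\frac{u_A(1,t)}t\ge\frac12-\frac4{\sqrt{t-1}}
\qquad\text{and}\qquad
\frac{u_B(1,t)}t\le\frac12+\frac{5\Delta+11}{\ln(2t/5)}\,.
\]
Ours imply them, since $\Delta\ge1$ and $0<\ln(2t/5)\le\sqrt t$.

\begin{remark}\label{rem:tight}
If $m_A\ne m_B$, no strategy of Alice keeps both averages within $o(1/\sqrt t)$ of $1/2$ on all trajectories. Indeed, the vector $z(a)=(1-2F_A(a),\,2F_B(a)-1)$ is continuous and never zero, so its length is at least some $c>0$. Let
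\[
Z_t=\bigl(2u_A(1,t)-t,\;2u_B(1,t)-t\bigr)=Z_{t-1}+s_tz(a_t).
\]
On a trajectory where each $s_t$ satisfies $s_t\langle Z_{t-1},z(a_t)\rangle\ge0$, we have $\|Z_t\|^2\ge c^2t$.
\end{remark}

\subsection{Bob enforcing equitable payoffs}

\begin{restate}{\ref{thm:bob}}[formal]
In the sequential setting, Bob has a pure strategy such that on every trajectory and for every $t\ge1$,
\[
\left|\frac{u_B(1,t)}t-\frac12\right|\le\frac1{2\sqrt t}
\qquad\text{and}\qquad
\left|\frac{u_A(1,t)}t-\frac12\right|\le\frac12\sqrt{\frac{\Delta}{\delta t}}\,.
\]
In the simultaneous setting, he has a mixed strategy that gives each player expected payoff $1/2$ in every round, against every strategy of Alice.
\end{restate}

\begin{proof}
In the sequential setting, Bob takes $L$ if $\int g_{t-1}h_{a_t}v_B\le0$, and $R$ otherwise. By \eqref{eq:square} with $w=v_B$, we have $\int g_t^2v_B\le t$. Hence $\int g_t^2v_A\le(\Delta/\delta)t$, and \eqref{eq:cs} gives both bounds.

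In the simultaneous setting he tosses a fair coin, as in \cite{BHPSW}. Given the cut, each player receives each piece with probability $1/2$.
\end{proof}

The corresponding one-sided errors in \cite{BHPSW} are $1/\sqrt T$ and $(\Delta/(2\delta)+2)/\sqrt T$. Ours are smaller, since $\Delta/\delta\ge1$.

\section{Fictitious play}\label{sec:fp}

In fictitious play, the actions of round $1$ are arbitrary. In each later round, the players simultaneously best respond to the empirical distribution of the opponent's past actions.

\begin{restate}{\ref{thm:fp}}[formal]
Under fictitious play with arbitrary tie-breaking, for each player $i$ and every $T\ge1$,
\[
\left|\frac{u_i(1,T)}T-\frac12\right|\le\frac3{\sqrt T}\,.
\]
\end{restate}

The constants in \cite{BHPSW} are $2\sqrt{10}$ for Alice and $\sqrt{10}$ for Bob. The idea is to split the play into phases in which Bob takes one side $n$ times and then the other side $n$ times. Alice cuts at one end of the cake throughout a phase, so each player gets the whole cake $n$ times. Only the first round of a phase can be an exception, and each exception makes $n$ grow. Since $n$ never decreases and grows by at most $4$ per phase, it remains $O(\sqrt T)$. Appendix~\ref{app:fp} has the proof.

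\section{Concluding remarks}

Identity \eqref{eq:energy} does not involve Bob's valuation. Alice's strategy therefore divides the cakes almost evenly in the eyes of every observer simultaneously. It would be interesting to find an equally simple rule for three or more players who receive connected pieces.

\appendix

\section{Appendix: Alice exploiting Bob}\label{app:exploit}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Starting from $[\ell,r]=[0,1]$, Alice performs the following step $k=\lceil\log_2T\rceil$ times. She cuts at $x=(\ell+r)/2$ for $n$ rounds. If Bob takes $R$ in at least half of them, she sets $\ell=x$; otherwise she sets $r=x$. In all remaining rounds she cuts at the point $\chi$ of $I=[\ell-\eps,r+\eps]$ that is closest to $m_A$. Note that $\chi\in[0,1]$. We may assume $kn<T$, since otherwise the bound is trivial.

Call round $t$ a \emph{blunder} if $|a_t-m_B|\ge\eps/2$ and Bob takes the piece he values less. A blunder adds $2|F_B(a_t)-F_B(m_B)|\ge\delta\eps$ to $\Reg_B$, all of whose terms are nonnegative. So there are fewer than $n/2$ blunders.

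Moving $\ell$ above $m_B+\eps/2$, or $r$ below $m_B-\eps/2$, would take at least $n/2$ blunders. Therefore
\[
I\supseteq[m_B-\eps/2,\;m_B+\eps/2],\qquad |I|\le2\eps+1/T .
\]

If $m_A\in I$, then $\chi=m_A$ and Alice values the two pieces equally. Otherwise $\chi$ lies between $m_A$ and $m_B$, at distance at least $\eps/2$ from $m_B$, and the players prefer opposite pieces. In both cases, a round after the search that is not a blunder pays Alice $G(\chi)$, where $G=\max\{F_A,1-F_A\}$. The function $G$ is $\Delta$-Lipschitz and $G(m_B)=u_A^*$, so such a round adds at most $\Delta|I|$ to $\Reg_A$. The $kn$ search rounds and the blunders add at most $1$ each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exploit}]
\emph{Upper bounds.}
If Alice knows $\alpha$, she takes $n=\lceil T^{(1+\alpha)/2}\rceil$ and $\eps=T^{(\alpha-1)/2}\ln T$, so that $\eps n\ge T^\alpha\ln T$. Otherwise she takes $n=\lceil T/\ln^2T\rceil$ and $\eps=1/\ln T$, so that $\eps n\ge T/\ln^3T$. In both cases a Bob in $\mathcal B^\alpha$ has $\Reg_B<\delta\eps n/2$ for all large $T$. Proposition~\ref{prop:search} gives $O(T^{(1+\alpha)/2}\log T)$ and $O(T/\log T)$, respectively.

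\medskip\noindent\emph{Lower bounds.}
Define $y$ by $F_A(y)=5/6$, and give Bob the density that is constant on each side of $y$ and has midpoint $y$. Then $u_A^*=5/6$. Given $x<y$ with $F_A(x)\ge2/3$ and an integer $K$, the \emph{bluffer} plays as follows. He takes $R$ at cuts in $[0,x]$ and $L$ at cuts in $(y,1]$. At cuts in $(x,y]$ he takes $L$ the first $K$ times and $R$ afterwards. His regret is $O(K(y-x))$.

Alice gets at most $1/3$ whenever he takes $L$, and she never gets more than $5/6$. Consequently:
\begin{enumerate}
\item[(i)] If she cuts in $(x,y]$ more than $K$ times, then $\Reg_A\ge K/2$.
\item[(ii)] Otherwise no round pays her more than $F_A(x)$, and $\Reg_A\ge T(5/6-F_A(x))$.
\end{enumerate}

For the first lower bound, take $F_A(x)=5/6-T^{(\alpha-1)/2}/6$ and $K=\lceil T^{(1+\alpha)/2}\rceil$. Since $y-x\le T^{(\alpha-1)/2}/(6\delta)$, the bluffer is in $\mathcal B^\alpha$. In both cases (i) and (ii), $\Reg_A\ge T^{(1+\alpha)/2}/6$.

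For the second, take $F_A(x)=2/3$. Consider an honest Bob with midpoint $x$, who takes $R$ exactly at the cuts in $[0,x]$. His regret is zero, so by hypothesis Alice's regret against him is at most $CT^\beta$ for some constant $C$. Against him her Stackelberg value is $2/3$, no round pays more than that, and a cut in $(x,y]$ pays at most $1/3$. So she makes at most $K=\lceil3CT^\beta\rceil$ such cuts.

The bluffer with this $K$ is in $\mathcal B^\beta$. He answers exactly as the honest Bob does until Alice makes a $(K+1)$-st cut in $(x,y]$, so she never makes that cut. By (ii), $\Reg_A\ge T/6$.
\end{proof}

\section{Appendix: Fictitious play}\label{app:fp}

Let the play continue forever, and put
\[
p_t=\sum_{\tau\le t}s_\tau,\qquad q_t=\sum_{\tau\le t}\bigl(2F_B(a_\tau)-1\bigr).
\]
Summed over Bob's first $t$ choices, a cut at $a$ is worth a constant minus $p_tF_A(a)$ to Alice. Summed over Alice's first $t$ cuts, $L$ is worth $q_t$ more than $R$ to Bob. So in round $t+1$:
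\begin{itemize}
\item Alice cuts at $0$ if $p_t>0$, and at $1$ if $p_t<0$.
\item Bob takes $L$ if $q_t>0$, and $R$ if $q_t<0$.
\end{itemize}
A \emph{phase} consists of the rounds after one zero of $p$, up to and including the next.

\begin{lemma}\label{lem:phase}
Suppose $p_\tau=0$, and let $b=u_B^{\tau+1}$. The phase that starts in round $\tau+1$ has length $2n$ for an integer $n\ge1$ with
\[
|q_\tau|+2b\le n\le|q_\tau|+2b+1
\qquad\text{and}\qquad
n\le|q_{\tau+2n}|\le n+1 .
\]
\end{lemma}

\begin{proof}
Reflecting the cake negates $p$ and $q$, so we may assume that Bob takes $L$ in round $\tau+1$. Then $q_\tau\ge0$ and $b=F_B(a_{\tau+1})$. Put $c=q_\tau+2b\ge0$. Alice cuts at $0$ for the rest of the phase, so $q_{\tau+j}=c-j$ for each round $\tau+j$ of the phase. Within the phase, Bob therefore takes $L$ in round $\tau+j+1$ if $j<c$, and $R$ if $j>c$. So he takes $L$ exactly $n$ times, for some $n\in[c,c+1]$, and then takes $R$ until $p$ returns to zero $n$ rounds later. At that time $q_{\tau+2n}=c-2n\in[-n-1,-n]$.
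\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Let phase $j$ have length $2n_j$, let $b_j\in[0,1]$ be Bob's payoff in its first round, and put $n_0=0$. Since $q_0=0$, Lemma~\ref{lem:phase} gives
\begin{equation}\label{eq:growth}
n_{j-1}+2b_j\le n_j\le n_{j-1}+4\qquad(j\ge1).
\end{equation}
Let $J$ be the phase that contains round $T$. By \eqref{eq:growth}, $n_j^2-n_{j-1}^2\le8n_j$. Summing over $j<J$ gives $n_{J-1}^2\le4T$, and hence $n_J\le2\sqrt T+4$.

Call the first round of phase $j$ \emph{exceptional} if $b_j>0$. In that case the integer $n_j$ exceeds $n_{j-1}$, so at most $n_J$ of the first $T$ rounds are exceptional. In every other round the cut is at an end of the cake. The whole cake then goes to Alice if $|p|$ rises, and to Bob if $|p|$ falls. Thus
\[
2u_A^t-1=1-2u_B^t=|p_t|-|p_{t-1}| .
\]
In an exceptional round the last expression equals $1$, while the first two lie in $[-1,1]$. Summing over $t$, both $2u_A(1,T)-T$ and $T-2u_B(1,T)$ lie in $[\,|p_T|-2n_J,\ |p_T|\,]$. Since $|p_T|\le n_J$,
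\[
|u_i(1,T)-T/2|\le n_J\le2\sqrt T+4 .
\]
This is at most $3\sqrt T$ when $T\ge16$. When $T<16$, the trivial bound $T/2$ is at most $3\sqrt T$.
\end{proof}

\end{document}
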